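\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\gm}{\mathsf{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}
\title{Beyond the one-level density in the Keating--Snaith conjectures for an orthogonal and a symplectic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
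Hough proved that $\log L(1/2)$ is asymptotically normal in the symplectic family $L(s,\chi_{8d})$, $d\asymp D$, and in the orthogonal family of level one Hecke eigenforms of weight $k$, assuming the Riemann Hypothesis and the Density Conjecture. On the Riemann Hypothesis alone, the known one-level densities bound the two distributions below by $0.9427\ldots$ and $1/4$ times the Gaussian, and no choice of test function does better. We raise the first constant to $0.9454$ and the second to a number greater than $1/4$, by letting the test function depend on the $L$-function. In particular, on the Riemann Hypothesis at least $94.54\%$ of the values $L(1/2,\chi_{8d})$ are non-zero.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a family of $L$-functions is the size of a typical central value. The model result is Selberg's theorem \cite{Sel} that $\log|\zeta(\frac12+it)|$ is asymptotically normal. Keating and Snaith \cite{KeS} conjectured a similar law in each of the symmetry types of Katz and Sarnak \cite{KaS}. The obstacle to a proof is that a single zero very close to $\frac12$ makes the logarithm large and negative.

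We consider the two families studied by Hough \cite{Ho}. For $k\equiv0\bmod4$ let $H_k$ be the set of normalized Hecke cusp forms of weight $k$ and level one, and let $L(s,f)=\sum\lambda_f(n)n^{-s}$, with center $\frac12$. This family is orthogonal. Let $s(D)$ be the set of odd squarefree $d\in(D/2,D]$, and let $\chi_{8d}=(\frac{8d}{\cdot})$. The family $\{L(s,\chi_{8d})\}_{d\in s(D)}$ is symplectic. With $\log0=-\infty$, put
\[
B(f)=\frac{\log L(\frac12,f)+\frac12\log\log k}{\sqrt{\log\log k}},\qquad
B(d)=\frac{\log|L(\frac12,\chi_{8d})|-\frac12\log\log D}{\sqrt{\log\log D}}.
\]
Writing $\mathcal F$ for $H_k$ or $s(D)$, we seek a constant $c$, as large as possible, such that
\begin{equation}\label{mass}
\liminf\frac{\#\{*\in\mathcal F:B(*)\in I\}}{|\mathcal F|}\ge\frac{c}{\sqrt{2\pi}}\int_Ie^{-x^2/2}\,dx
\quad\text{for every interval }I\subset\mathbb R,
\end{equation}
as $k$ or $D$ tends to infinity. The Keating--Snaith conjecture is the case $c=1$.

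Hough showed unconditionally that the upper tail of $B$ is at most Gaussian; see \cite{RS1} for another method. He obtained $c=1$ from a hypothesis on low-lying zeros, which follows from the Riemann Hypothesis (RH) together with the Density Conjecture. Radziwi\l\l\ and Soundararajan have announced an unconditional proof of $c=\frac78$ for real characters, matching the non-vanishing theorem of \cite{So}. This is reported in \cite{BELP}, where weighted central limit theorems are proved. Jin \cite{Jin} has recently shown that $L(\frac12,f)>0$ for all $f\in H_k$, by a $2$-adic argument which does not address the typical size.

On RH, Radziwi\l\l\ and Soundararajan \cite{RS2} showed how a proportion of non-vanishing obtained from the one-level density yields \eqref{mass} with the same constant; see also \cite{LS}. For real characters the density is known for Fourier support in $(-2,2)$ by \"Ozl\"uk and Snyder \cite{OS}, and the optimal test function \cite{KaS}, \cite[Appendix A]{ILS} gives
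\[
c=\frac{19-\cot\frac14}{16}=0.94273\ldots.
\]
For a single weight $k$ the known support is $(-1,1)$ \cite{ILS}, and the optimal test function gives $c=\frac14$. To our knowledge these are the best constants known on RH. Our two results improve both.

\begin{theorem}\label{symp}
Assume RH for Dirichlet $L$-functions. Then \eqref{mass} holds for $\mathcal F=s(D)$ with $c=0.9454$.
\end{theorem}

The case $I=\mathbb R$ improves the conditional proportion of non-vanishing.

\begin{cor}
Assume RH for Dirichlet $L$-functions. Then $L(\frac12,\chi_{8d})\ne0$ for at least $(0.9454-o(1))|s(D)|$ of the $d\in s(D)$.
\end{cor}

A proof of RH has recently been announced \cite{AC}. We have not checked it, and we keep RH as a hypothesis. If it is confirmed for all Dirichlet $L$-functions, the two statements above become unconditional.

\begin{theorem}\label{orth}
Assume RH for $L(s,f)$ and $L(s,\sym^2f)$, $f\in H_k$. Then \eqref{mass} holds for $\mathcal F=H_k$ with an absolute constant $c>\frac14$.
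\end{theorem}

There is no average over the weight in Theorem \ref{orth}.

The one-level density method detects a zero near $\frac12$ by the sum $\frac12\sum h(x)^2$ over the rescaled zeros $x$, where $h(0)=1$. We use instead
\begin{equation}\label{idea}
\frac12\sum_x\Big(h(x)+\sum_lq_l(x)Q_l(*)\Big)^2 ,
\end{equation}
where the $Q_l(*)$ depend on the $L$-function. The added terms vanish at a central zero, and are chosen to reduce the contribution of the other zeros. For real characters they imitate the mollified derivative $L'(\rho)M(\rho)$ which Conrey, Ghosh and Gonek \cite{CGG} used to detect simple zeros of $\zeta$. We construct them on $USp(2N)$ and transfer them to $L$-functions by the $n$-level density theorem of \cite{Gao,ERR}. For $H_k$ we take $Q(f)$ to be a mollified central value. This requires a twisted first moment slightly beyond its diagonal range. The passage from \eqref{idea} to \eqref{mass} follows \cite{RS2}.

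We do not prove the full conjecture. Remark \ref{barrier} shows that the known $n$-level densities cannot by themselves give more than $c=\frac{26}{27}$ for real characters.

\section{Background}

From now on we assume the hypotheses of Theorem \ref{symp} or \ref{orth}, according to the family. The symbol $*$ stands for $d$ or $f$, and correspondingly
\[
(C,\ \kappa,\ a_*(p))=(D,\ 1,\ \chi_{8d}(p))\quad\text{or}\quad(k^2,\ -1,\ \lambda_f(p)).
\]
We put $\cL=\frac12\log C$, $\ang n=\log n/\cL$, $\log_3=\log\log\log$, and
\[
y=C^{1/(\log\log C)^2},\qquad P=\sum_{p\le y}\frac{a_*(p)}{\sqrt p},\qquad\tP=\frac P{\sqrt{\log\log C}}.
\]
The $j$th moment of the standard Gaussian is $\gm_j$.

\subsection{Weights and orthogonality}
It is convenient to weight the families. We give $d\in s(D)$ the weight $\Phi(d/D)$, where $\Phi\ge0$ is a fixed non-zero smooth function with compact support in $(\frac12,1)$. We give $f\in H_k$ the weight $\omega_fV(f)$. Here $\omega_f=2\pi^2/((k-1)L(1,\sym^2f))$, and $V$ is a fixed polynomial in finitely many $\lambda_f(p)$, which is positive when they lie in $[-2,2]$ and has mean $1$ for the product of Sato--Tate measures. We write $\Prob$ and $\E$ for the resulting probability and expectation.

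For odd $n$, the P\'olya--Vinogradov inequality gives
\begin{equation}\label{orthd}
\E\,\chi_{8d}(n)=\delta_{n=\square}\prod_{p\mid n}\frac p{p+1}+O(n^{1/2}D^{-1/3}).
\end{equation}
For longer sums we use Poisson summation \cite[Lemmas 2.3 and 2.6]{So}. For odd $n$,
\begin{equation}\label{poisson}
\sum_{d\text{ odd}}\chi_{8d}(n)\Phi\Big(\frac dX\Big)=\frac X{2n}\sum_{\ell\in\mathbb Z}(-1)^\ell G_\ell(n)\widetilde\Phi\Big(\frac{\ell X}{2n}\Big),
\end{equation}
where $\widetilde\Phi(\xi)=\int(\cos2\pi\xi x+\sin2\pi\xi x)\Phi(x)dx$ and $G_\ell$ is multiplicative. If $p^a\,\|\,\ell$ (with $a=\infty$ for $\ell=0$) and $b\ge1$, then
\begin{equation}\label{gauss}
G_\ell(p^b)=\begin{cases}p^b-p^{b-1},&b\le a,\ b\text{ even},\\-p^a,&b=a+1\text{ even},\\(\frac{\ell p^{-a}}p)p^{a+1/2},&b=a+1\text{ odd},\\0,&\text{otherwise.}\end{cases}
\end{equation}

For $H_k$ we use three consequences of the Petersson formula:
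\begin{align}
\sum_f\omega_f\lambda_f(n)&=\delta_{n=1}+O(e^{-k})\qquad(n<10^{-4}k^2),\label{H0}\\
\sum_f\omega_fL(\tfrac12,f)\lambda_f(n)&=\frac2{\sqrt n}+\sum_{\substack{b\ne0,\ c\ge1\\(b,c)=1}}\frac{\epsilon_{b,c}\,e(n\xi_{b,c})}{\sqrt{|b|c}}J_{\frac{k-1}2}\Big(\frac{\pi n}{|b|c}\Big),\label{H1}\\
\sum_f\omega_fL(\tfrac12,f)^2\lambda_f(n)&=\frac{2d_2(n)}{\sqrt n}\Big(\log\frac{k^2}n+c_0\Big)+O(nk^{-1/3})\qquad(n\le k^{1/10}).\label{H2}
\end{align}
Here $d_2$ is the divisor function and $c_0$ is a constant. The $\epsilon_{b,c}$ are uniformly bounded, the $\xi_{b,c}$ are real, and neither depends on $n$. For \eqref{H0} see \cite[\S2.1]{Ho}. Formula \eqref{H1} is the exact formula for the first moment \cite{Ko,BF}, whose confluent hypergeometric function reduces to a Bessel function at the center. Formula \eqref{H2} is proved, with a better error term, in \cite{BF}.

By \eqref{orthd} and \eqref{H0}, $\E\,\tP^j\to\gm_j$ in both families, as in \cite[Proposition 3.1]{Ho}.

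\begin{lemma}\label{weights}
For each $\epsilon>0$ the weights can be chosen so that, for large $C$, $\Prob$ is within $\epsilon$ of the uniform measure in total variation.
\end{lemma}

\begin{proof}
For $s(D)$ take $\Phi$ close to the indicator function of $(\frac12,1)$. On $H_k$ the uniform measure has density $\varrho=(1+o(1))L(1,\sym^2f)/\zeta(2)$ with respect to $\omega_f$. Let $V_Y$ be the Euler product of $L(1,\sym^2f)/\zeta(2)$ over $p\le Y$. It has Sato--Tate mean $1$ and second moment $O(1)$. On RH,
\[
\log(\varrho/V_Y)=\sum_{Y<p\le(\log k)^5}\frac{\lambda_f(p^2)}p+O(1/Y)+o(1),
\]
which has mean square $O(1/Y)+o(1)$ by \eqref{H0}. By Cauchy--Schwarz,
\[
\sum\omega_f|V_Y-\varrho|=2\sum\omega_f\max(V_Y-\varrho,0)+o(1)\ll Y^{-1/2}+o(1).
\]
Take $Y$ large, and approximate $V_Y$ uniformly by a polynomial.
\end{proof}

\subsection{Sums over zeros}
A \emph{test function of type $\tau$} is a function $\phi(x)=\int\hat\phi(t)e^{itx}dt$ with $\hat\phi$ smooth, real, even and supported in $[-\tau,\tau]$. We put
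\[
Z_\phi=\frac12\sum_\gamma\phi(\gamma\cL),\qquad S_\phi=\sum_p\frac{a_*(p)}{\sqrt p}\ang p\hat\phi(\ang p),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros. Type $\tau$ corresponds to Fourier support $[-\tau/2,\tau/2]$ in the normalization of \cite{ILS}. The explicit formula gives, uniformly in the family,
\begin{equation}\label{explicit}
Z_\phi=\hat\phi(0)-\frac\kappa4\phi(0)-S_\phi+o(1).
\end{equation}
The second term comes from squares of primes; for $H_k$ this uses RH for $L(s,\sym^2f)$, as in \cite[\S4]{ILS}.

Every moment of $Z_\phi$ is bounded as $C\to\infty$. To see this, convolve $\sup_{|t|\le1}|\phi(x+t)|$ with a non-negative test function of small type. A multiple $\psi$ of the result satisfies $|\phi|\le\psi$, so $|Z_\phi|\le Z_\psi$. If the type is small enough, a given moment of $Z_\psi$ is bounded by \eqref{explicit} and orthogonality.

For $U\in USp(2N)$ with eigenangles $\pm\theta_1,\dots,\pm\theta_N$, put
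\begin{equation}\label{ZU}
\begin{gathered}
\phi_N(\theta)=\sum_{m\in\mathbb Z}\phi(N(\theta+2\pi m)),\\
Z_\phi=\sum_{n=1}^N\phi_N(\theta_n)=\hat\phi(0)+\frac1N\sum_{n\ge1}\hat\phi\Big(\frac nN\Big)\Tr U^n.
\end{gathered}
\end{equation}
Let $\E_N$ denote the Haar average. A \emph{statistic of type $\tau$} is a finite real linear combination of products $Z_{\phi_1}\cdots Z_{\phi_n}$ in each of which the types sum to at most $\tau$. It may be evaluated on an $L$-function or on a matrix. Such a product is a linear combination of $m$-level sums with $m\le n$. The theorem of Gao \cite{Gao} and Entin, Roditty-Gershon and Rudnick \cite{ERR}, that on RH all $n$-level densities are symplectic for Fourier support in $\sum|u_i|<2$, therefore takes the following form.

\begin{theorem}[\cite{Gao,ERR}]\label{nlevel}
In the family $s(D)$, every statistic $W$ of type less than $4$ satisfies $\lim_{D\to\infty}\E\,W=\lim_{N\to\infty}\E_NW$.
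\end{theorem}

\subsection{Selberg's approximation to the logarithm}
Define
\[
\mathcal D=\log L(\tfrac12,*)-P-\frac\kappa2\log\log C,\qquad\cB=\{|\mathcal D|>(\log\log C)^{1/4}\},
\]
and let $\gamma_{\min}$ be the least $|\gamma|$. The next lemma is essentially contained in \cite[\S4]{Ho}.

\begin{lemma}\label{bad}
Outside a set of probability $o(1)$, every member of $\cB$ satisfies $\mathcal D<-(\log\log C)^{1/4}$ and $\gamma_{\min}\cL\le1/\log\log C$.
\end{lemma}

\begin{proof}
Let $\log X=\log C/\log_3C$ and $\sigma=4/\log X$, and let $\Lambda_*(n)$ be the coefficients of $-L'/L$. On RH, \cite[Lemma 2.6]{Ho} gives
\begin{gather*}
\log L(\tfrac12+\sigma,*)=\sum_{n\le X^3}\frac{\Lambda_*(n)a_X(n)}{n^{1/2+\sigma}\log n}+O(E),\qquad\sum_\gamma\frac{\sigma^2}{\sigma^2+\gamma^2}\ll E,\\
E=\frac1{\log X}\Big|\sum_{n\le X^3}\frac{\Lambda_*(n)a_X(n)}{n^{1/2+\sigma}}\Big|+\log_3C,
\end{gather*}
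where $0\le a_X(n)\le1$, and $a_X(n)=1$ for $n\le X$. By orthogonality, $E$ has mean square $O((\log_3C)^2)$, and so does the difference between the first sum over $n$ and $P+\frac\kappa2\log\log C$. Comparing $\frac12$ with $\frac12+\sigma$ in the Hadamard product, we find that with probability $1-o(1)$,
\[
\mathcal D=-\frac12\sum_\gamma\log\Big(1+\frac{\sigma^2}{\gamma^2}\Big)+O((\log_3C)^2),\qquad E\le(\log_3C)^2 .
\]
This gives the first assertion. If $\gamma_{\min}\cL>1/\log\log C$, the sum over $\gamma$ is $O(E\log_3C)$, which gives the second.
\end{proof}

\subsection{Comparison of distributions}
The following device is from \cite{RS2}.

\begin{lemma}\label{compare}
Suppose that for every choice of weights there is a function $W\ge0$ on the family such that $\E[W\tP^j]\to(1-c)\gm_j$ for all $j\ge0$, and such that $W\ge1-o(1)$ on $\cB$ outside a set of probability $o(1)$. Then \eqref{mass} holds.
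\end{lemma}

\begin{proof}
Let $I'$ be a compact interval in the interior of $I$, with Gaussian measure $\mathcal N(I')$. By the method of moments, $\Prob[\tP\in I']\to\mathcal N(I')$, and
\[
\Prob[\cB\cap\{\tP\in I'\}]\le\E[W1_{\tP\in I'}]+o(1)\to(1-c)\mathcal N(I').
\]
Outside $\cB$, the condition $\tP\in I'$ implies $B(*)\in I$ for large $C$. Let $I'$ increase to $I$, and remove the weights by Lemma \ref{weights}.
\end{proof}

\section{The weighted distribution of the prime sum}

We now show that the prime sum remains Gaussian under the weights that occur in \eqref{idea}.

\begin{prp}\label{indep}
In the family $s(D)$, every statistic $W$ of type less than $4$ satisfies $\E[W\tP^j]\to\gm_j\lim_N\E_NW$.
\end{prp}

\begin{proof}
Put $R=\tP^j-\gm_j$. By Theorem \ref{nlevel} we must show that $\E[WR]\to0$. The terms $p\le y$ of $S_\phi$ tend to $0$ in every $L^q$, by \eqref{orthd}. By \eqref{explicit} and H\"older's inequality, it suffices to prove $\E[QR]\to0$ when $Q$ is a product of sums $S_\phi$ restricted to $p>y$, of total type less than $4$.

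Write $QR=\sum c(n)\chi_{8d}(n)n^{-1/2}$, where $n$ is odd and $n\le D^{2-\delta}$ for some $\delta\in(0,1)$. On RH, $QR\ll(\log D)^{O(1)}$ for all odd $d\le D$. In $\mu^2(d)=\sum_{r^2\mid d}\mu(r)$ we may therefore drop the terms $r>D^{\delta/4}$. By \eqref{poisson},
\begin{equation}\label{dual}
\begin{gathered}
\E[QR]\ll o(1)+\sum_{\substack{r\le D^{\delta/4}\\r\text{ odd}}}\frac1{r^2}\Big|\sum_\ell(-1)^\ell T_r(\ell)\Big|,\\
T_r(\ell)=\sum_{(n,2r)=1}\frac{c(n)G_\ell(n)}{n^{3/2}}\widetilde\Phi\Big(\frac{\ell D}{2r^2n}\Big).
\end{gathered}
\end{equation}
The Mellin transforms $\Psi_\pm(z)$ of $\widetilde\Phi(\pm\xi)$ are $O_A(|z|^{-1}(1+|z|)^{-A})$ for $0<\Re z\le2$.

\emph{Non-square $\ell$.} The terms with $|\ell|>r^2D^{1-\delta+\epsilon}$ are negligible. For the others, Mellin inversion on $\Re z=\frac12$ gives
\[
T_r(\ell)\ll\frac r{\sqrt{|\ell|D}}\int|\Psi_\pm(\tfrac12+it)|\Big|\sum_nc(n)\vartheta(n)\Big|dt,\qquad\vartheta(n)=1_{(n,2r)=1}\frac{G_\ell(n)}{n^{1-it}}.
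\]
The function $\vartheta$ is multiplicative and bounded by $1$. Since $Q$ and $R$ involve disjoint sets of primes, the inner sum factors, and the factor from $R$ is trivially $O(D^\epsilon)$.

In the factor from $Q$, group equal primes and use inclusion--exclusion. This expresses it as a fixed polynomial in sums over a single prime of $\vartheta(p^{b_1})\cdots\vartheta(p^{b_m})$, with bounded smooth weights. If $\sum b_i\ge2$, the summand is $O(1/p)$ for $p\nmid\ell$ by \eqref{gauss}, and the sum is $O(\log D)$. Otherwise the summand is $(\frac\ell p)p^{-1/2+it}$ for $p\nmid2r$, and RH bounds the sum by $(1+|t|)(\log D)^{O(1)}$. Hence $T_r(\ell)\ll r|\ell|^{-1/2}D^{-1/2+\epsilon}$, and these terms contribute $O(D^{-\delta/4+2\epsilon})$ to \eqref{dual}.

\emph{Square $\ell$.} Let $\beta_z$ be the multiplicative function, supported on $(n,2r)=1$, with
\[
\beta_z(p^b)=(p^z-p^{-z})p^{-1/2}\quad(b\text{ odd}),\qquad\beta_z(p^b)=1-p^{-1}\quad(b\ge2\text{ even}).
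\]
Let $Q_z$ and $R_z$ be obtained from $Q$ and $R$ by expanding and replacing $\chi_{8d}(n)$ by $\beta_z(n)$. By \eqref{gauss}, $T_r(0)=\widetilde\Phi(0)Q_0R_0$, and for $(n,2r)=1$,
\[
\sum_{m\ge1}\frac{(-1)^mG_{m^2}(n)}{m^{2z}}=(2^{1-2z}-1)\zeta(2z)\,n^{1-z}\beta_z(n).
\]
The right side is entire, so
\begin{equation}\label{square}
\sum_{m\ge1}(-1)^mT_r(m^2)=\frac1{2\pi i}\int_{(1/\cL)}\Psi_+(z)(2^{1-2z}-1)\zeta(2z)\Big(\frac{2r^2}D\Big)^zQ_zR_z\,dz.
\end{equation}

Let $\Re z\in\{0,1/\cL\}$, $|w|\le1$ and $w'=w/\sqrt{\log\log D}$. The substitution $\chi_{8d}\mapsto\beta_z$ turns $e^{w\tP}$ into
\[
\exp\Big(\sum_{p\le y,\ p\nmid2r}\frac{w'(p^z-p^{-z})+w'^2/2}p+O(|w'|)\Big),
\]
and $\sum_{p\le y}|p^z-p^{-z}|/p\ll\log(2+|z|\cL)$. By Cauchy's formula, $R_z\ll(1+|z|\cL)^{1/2}$ uniformly, and $R_z\to0$ when $r$ and $z\cL$ are fixed.

Clearly $Q_0\ll1$. The difference $Q_z-Q_0$ consists of the terms in which some prime has odd multiplicity. Those with a multiplicity at least $3$ contribute $O(1/y)$. In the others, sum first over a prime of multiplicity one. Up to $O(y^{-1}\log D)$ this gives $\sum_{p>y}p^{-1}\ang p\hat\phi(\ang p)(p^z-p^{-z})$, and the remaining sums are absolutely bounded. The prime number theorem and partial summation now give
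\[
Q_z-Q_0\ll\frac{(1+|z|)^2}{|z|\cL}\qquad(\Re z=1/\cL).
\]
The part of \eqref{square} with $Q_0$ in place of $Q_z$ is $O(D^{-1/10})$, on moving the contour to $\Re z=\frac14$. In the other part the integrand is $O(|z|^{-1}(|z|\cL)^{-1/2})$. Dominated convergence in $z\cL$ and in $r$ shows that \eqref{dual} tends to $0$.
\end{proof}

We turn to $H_k$. Let $\eta>0$ be a sufficiently small absolute constant. Fix a smooth $g\ge0$ supported in $(-\eta,\eta)$ with $g(0)=1$, write $1/L(s,f)=\sum\mu_f(m)m^{-s}$, and put
\[
M=\sum_m\frac{\mu_f(m)}{\sqrt m}g(\ang m),\qquad L=L(\tfrac12,f).
\]

\begin{prp}\label{indepH}
Let $a=0,1$ or $2$, and let $\phi$ be a test function of type less than $2$, of type $1+\eta$, or of type $2\eta$, respectively. Then $\E[(LM)^aZ_\phi\tP^j]\to A_a(\phi)\gm_j$, where $A_a(\phi)$ is finite and does not depend on $j$ or $V$. Moreover
\[
A_0(\phi)=\hat\phi(0)+\tfrac14\phi(0),\qquad A_1(\phi)=\hat\phi(0)-\tfrac14\phi(0)+\int_0^\infty\hat\phi(t)g(t)\,dt.
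\]
\end{prp}

\begin{proof}
By \eqref{explicit} it suffices to treat $1$ and $S_\phi$ in place of $Z_\phi$. (The error $o(1)$ is harmless once we know that $\E[(LM)^2\tP^{2j}]$ is bounded.) We expand by the Hecke relations and apply \eqref{H0}, \eqref{H1} or \eqref{H2}. The error terms in \eqref{H0} and \eqref{H2} contribute $o(1)$.

\emph{The Bessel terms in \eqref{H1}.} Put $\nu=(k-1)/2$. We have $VM\tP^j=\sum_{m\le k^{2\eta}}v(m)\lambda_f(m)$ with $\sum|v(m)|\ll k^{2\eta}$. Since $|J_\nu(\nu t)|\le(et/2)^\nu$, the terms with Bessel argument below $\nu/2$ are negligible. The others have $n=mp$ and $|b|c\le k^{4\eta}$. It is thus enough to find an absolute $\delta>0$ such that, for real $\xi$ and $X=k^{1+O(\eta)}$,
\begin{equation}\label{bessel}
\sum_p\frac{\log p}{\sqrt p}\hat\phi(\ang p)e(\xi p)J_\nu(\nu p/X)\ll k^{-\delta/2+O(\eta)}.
\end{equation}
We use the standard uniform estimates for $J_\nu$ \cite{Ol}. Write $t=p/X$. For $t\le1-k^{-\delta}$, $J_\nu(\nu t)$ is negligible. For $|t-1|\le k^{-\delta}$ it is $O(\min(\nu^{-1/3},\nu^{-1/2}|t-1|^{-1/4}))$, and these terms contribute $O(k^{-3\delta/4+O(\eta)})$. For $t\ge1+k^{-\delta}$,
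\[
J_\nu(\nu t)=\frac{\sqrt2\cos(\nu\Theta(t)-\frac\pi4)}{\sqrt{\pi\nu}\,(t^2-1)^{1/4}}+O(k^{-3/2+2\delta}),\qquad\Theta(t)=\sqrt{t^2-1}-\arccos\frac1t .
\]
In the rest of this step we suppress factors $k^{O(\delta+\eta)}$. By partial summation it suffices to prove
\begin{equation}\label{vaughan}
\sum_{n\in I}\Lambda(n)e(\xi n)e^{\pm i\nu\Theta(n/X)}\ll k^{23/24}
\end{equation}
for intervals $I\subset[(1+k^{-\delta})X,k^{1+\eta}]$. The function
\[
\Omega(t)=t^3\Theta'''(t)=-3(t^2-1)^{-1/2}-(t^2-1)^{-3/2}
\]
and its derivative have constant sign and are of size $1$ in this range.

Vaughan's identity, with both parameters $k^{1/4}$, reduces \eqref{vaughan} to sums over $n=n_1n_2$ with $n_i\asymp N_i$, $N_1N_2\asymp k$ and $N_2\gg k^{1/2}$. In the type I sums $n_2$ is a smooth variable, and the third derivative of the phase in $n_2$ is $\pm\nu n_2^{-3}\Omega(n/X)\asymp kN_2^{-3}$. In the type II sums $k^{1/4}\ll N_1\ll N_2$. After Cauchy--Schwarz in $n_2$, the third derivative for a pair $n_1\ne n_1'$ is of size $kN_2^{-3}|n_1-n_1'|/N_1$. In both cases this size $\lambda$ satisfies $N_2^{-2}\ll\lambda\ll N_2^{-1}$. The third derivative test \cite[Theorem 5.11]{Ti} bounds the sum over $n_2$ by $N_2\lambda^{1/6}+N_2^{1/2}\lambda^{-1/6}\ll N_2^{5/6}$. So the type I sums are $O(k^{11/12})$, and the type II sums are $O(kN_1^{-1/2}+kN_2^{-1/12})$. This proves \eqref{vaughan}, and \eqref{bessel} follows for small $\delta$.

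\emph{The main terms.} Regard the $\lambda(p)$ as independent variables. Let $\cE_{a,s}$ be the linear functional $\lambda(n)\mapsto d_a(n)n^{-1/2-s}$, where $d_0(n)=\delta_{n=1}$ and $d_1(n)=1$. At each prime it is integration against the Sato--Tate measure multiplied by the local factor $L_p(\frac12+s)^a$, and also by $1-p^{-1-2s}$ if $a=2$. The main terms of \eqref{H0}--\eqref{H2} are
\[
\cE_{0,0},\qquad2\cE_{1,0},\qquad\frac{\cL}{\pi i}\oint_{|\alpha|=1/2}e^{(2+c_0/\cL)\alpha}\,\cE_{2,\alpha/\cL}\,\frac{d\alpha}{\alpha^2}.
\]
Write $g(t)=\frac1{2\pi i}\int_{(1)}\tilde g(\beta)e^{-\beta t}d\beta$, where $\tilde g$ decays rapidly. This replaces the $i$th factor $M$ by $1/L(\frac12+u_i)$, with $u_i=\beta_i/\cL$. For $|z_1|,|z_2|\le1$ and $s=\alpha/\cL$ put
\[
b_p=z_1\ang p\hat\phi(\ang p)+\frac{z_21_{p\le y}}{\sqrt{\log\log C}},\qquad c_p=\sum_{i\le a}(p^{-s}-p^{-u_i}).
\]
Then $\cE_{a,s}\big[Ve^{z_1S_\phi+z_2\tP}\prod_{i\le a}L(\frac12+u_i)^{-1}\big]$ is an absolutely convergent Euler product. At a prime not occurring in $V$ its factor is
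\[
1+\frac1p\Big(\frac{(b_p+c_p)^2}2-\sum_{i\le a}\frac{p^{-2s}-p^{-2u_i}}2-\delta_{a=2}\,p^{-2s}\Big)+O(p^{-4/3}).
\]
The product therefore equals $\mathcal A\,\mathcal Z_a\exp\big(\sum_p(b_pc_p+\frac12b_p^2)/p\big)$, where $\mathcal A$ is a uniformly convergent product, $\mathcal Z_0=1$, and
\[
\mathcal Z_1=\frac{\zeta(1+2u_1)}{\zeta(1+s+u_1)},\qquad\mathcal Z_2=\frac{\zeta(1+2u_1)\zeta(1+2u_2)\zeta(1+u_1+u_2)}{\zeta(1+s+u_1)^2\zeta(1+s+u_2)^2}.
\]
Fix $\alpha$ and the $\beta_i$, and let $k\to\infty$. At each fixed prime, $b_p\to0$ and $L_p(\frac12+s)/L_p(\frac12+u_i)\to1$. Since $V$ has mean $1$, it follows that $\mathcal A\to1$. Also $\mathcal Z_1\to\frac12$ when $s=0$, and $\cL\mathcal Z_2$ has a finite limit. The exponent tends to
\[
\frac{z_2^2}2+z_1\int_0^\infty\hat\phi(t)\sum_{i\le a}(e^{-\alpha t}-e^{-\beta_it})\,dt+\frac{z_1^2}2\int_0^\infty t\hat\phi(t)^2dt.
\]
For $\Re\beta\ge\frac12$ we have $\zeta(1+\beta/\cL)\ll\cL$ and $1/\zeta(1+\beta/\cL)\ll|\beta|/\cL$. Also $\sum_{p\le y}|c_p|/p\ll\log(2+\sum|\beta_i|)$. Hence dominated convergence applies to the integrals over the $\beta_i$. The variable $z_2$ enters the limit only through $e^{z_2^2/2}$, so Cauchy's formula gives limits of the asserted form. For $a=0$ the mean of $S_\phi$ tends to $0$. For $a=1$ we get $\E[LM]\to1$ and $\E[LMS_\phi]\to\int_0^\infty\hat\phi(t)(1-g(t))dt$. With \eqref{explicit} these give $A_0$ and $A_1$.
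\end{proof}

\begin{lemma}\label{small}
Outside a set of probability $o(1)$, $LM=o(1)$ on $\cB$.
\end{lemma}

\begin{proof}
Fix a real $z$, and compute $\cE_{0,0}[M^2e^{zP}]$ as above. The Euler factor is $1+O(p^{-1-2/\cL})$ for $p>y$, and for $p\le y$ it is
\[
1+\frac{1+\frac12(z-2)^2+O(|1-p^{-u_1}|+|1-p^{-u_2}|)}p+O(p^{-3/2}).
\]
Thus $\cE_{0,0}[M^2e^{zP}]\ll\cL^{1+(z-2)^2/2}(\log\cL)^{O(1)}$. Let $n=\lceil(\log\cL)^{3/2}\rceil$ and $T=\sum_{j<n}P^j/j!$, so that $|T-e^P|\le e^{-n+e|P|}$. Since $T$ has length $k^{o(1)}$, \eqref{H0} gives $\E[M^2T^2]\ll\cL(\log\cL)^{O(1)}$. With probability $1-o(1)$ we have $|P|\le\log\cL$, so that $T\sim e^P$, and $|M|e^P\le\cL^{1/2}(\log\cL)^{O(1)}$. Now apply the first assertion of Lemma \ref{bad}.
\end{proof}

\section{A test function on the symplectic group}

This section proves the following proposition, in which there is no arithmetic.

\begin{prp}\label{cert}
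There are a test function $h$ of type less than $2$ with $h(0)=1$, and finitely many test functions $q_l$ and statistics $Q_l$, with $q_l(0)=0$ and with the types of $q_l$ and $Q_l$ summing to less than $2$, such that
\begin{equation}\label{W}
W=Z_{h^2}+2\sum_lQ_lZ_{hq_l}+\sum_{l,m}Q_lQ_mZ_{q_lq_m}
\end{equation}
satisfies $\lim_N\E_NW<0.0546$.
\end{prp}

Put $e_n(\theta)=\sqrt{2/\pi}\sin n\theta$ and $\Delta=\det(e_i(\theta_n))_{i,n\le N}$. By Weyl's formula the eigenangles have density $\Delta^2/N!$ on $[0,\pi]^N$. For $1\le i\le N<j$ let $\Delta_{ij}$ be obtained from $\Delta$ by replacing $e_i$ with $e_j$, and put $\chi_{ij}=\Delta_{ij}/\Delta$. By Cramer's rule,
\begin{equation}\label{cramer}
\sin j\theta_n=\sum_{i\le N}\chi_{ij}\sin i\theta_n\qquad(1\le n\le N).
\end{equation}
We first compute with the $\chi_{ij}$, and then approximate their averages by statistics.

\begin{lemma}\label{haar}
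\textup{(i)} If $F(\theta)=h(\theta)+\sum_{i,j}q_{ij}(\theta)\chi_{ij}$ is a finite sum, with $h$ and the $q_{ij}$ real and continuous, then
\[
\E_N\sum_nF(\theta_n)^2=\sum_i\int_0^\pi\Big(he_i+\sum_jq_{ij}e_j\Big)^2+\sum_j\sum_{i<i'}\int_0^\pi(q_{ij}e_{i'}-q_{i'j}e_i)^2.
\]

\textup{(ii)} If $G$ is a real symmetric polynomial of degree at most $2N$ in each $\cos\theta_n$, and $\psi\ge0$, then
$\E_N[G^2\sum_n\psi(\theta_n)]\le2N\,\E_N[G^2]\int_0^\pi\psi$.

\textup{(iii)} For real, exponentially decaying $c_n$,
\[
\E_N\exp\Big(\sum_{n\ge1}c_n\Tr U^n\Big)\le\exp\Big(\sum nc_n^2+\sum|c_n|\Big).
\]
\end{lemma}

\begin{proof}
(i) The left side is $\frac1{(N-1)!}\int(F(\theta_1)\Delta)^2$. Expand $\Delta$ and the $\Delta_{ij}$ along the column of $\theta_1$. Up to sign, the minor with index set $\{1,\dots,N\}\setminus\{i\}$ has coefficient $he_i+\sum_jq_{ij}e_j$. The minor with index set $\{1,\dots,N,j\}\setminus\{i,i'\}$ arises from $\Delta_{ij}$ and $\Delta_{i'j}$ with opposite signs, and has coefficient $\pm(q_{ij}e_{i'}-q_{i'j}e_i)$. These minors are orthogonal, each of square norm $(N-1)!$.

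(ii) The function $G\Delta$ lies in the $N$th exterior power of the span of $e_1,\dots,e_{3N}$. Setting $\theta_1=\theta$ is contraction with the vector $(e_n(\theta))_{n\le3N}$. The operator norm of a contraction is at most the length of the vector, whose square is at most $6N/\pi<2N$.

(iii) Let $\varphi=\sum2c_n\cos n\theta$. The Toeplitz determinant of $e^\varphi$ of order $2N+1$ splits over sines and cosines. It is the product of the averages of $\prod e^{\varphi(\theta_n)}$ over $USp(2N)$ and over $SO(2N+2)$. Toeplitz determinants of $e^\varphi$ increase to their strong Szeg\H o limit \cite[\S5.5]{GS}, so this product is at most $\exp(\sum nc_n^2)$. On $SO(2N+2)$ each $\Tr U^n$ has mean $0$ or $1$. By Jensen's inequality the second factor is therefore at least $\exp(-\sum|c_n|)$.
\end{proof}

\begin{lemma}\label{approx}
Let $t(u,v)$ be real and smooth, with compact support in $(0,1)\times(1,2)$ on which $v-u\le\tau_0$. Put $\chi[t]=\frac1N\sum_{i,j}t(\frac iN,\frac jN)\chi_{ij}$. For all $\tau>\tau_0$ and $\epsilon>0$ there is a statistic $Q$ of type $\tau$ with $\limsup_N\E_N(\chi[t]-Q)^2<\epsilon$.
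\end{lemma}

\begin{proof}
Let $|w|<|z|<1$, $\xi=z+z^{-1}$, $\omega=w+w^{-1}$ and $\Pi(\xi)=\prod(\xi-2\cos\theta_n)$. We have $\sum_{j\ge1}w^j(z^j-z^{-j})=(z-z^{-1})/(\omega-\xi)$. The error in Lagrange interpolation of $1/(\omega-\xi)$ at the roots of $\Pi$ is $\Pi(\xi)/(\Pi(\omega)(\omega-\xi))$. Hence \eqref{cramer} gives
\[
\sum_{j>N}w^j\Big(z^j-z^{-j}-\sum_i\chi_{ij}(z^i-z^{-i})\Big)=\frac{z-z^{-1}}{\omega-\xi}\cdot\frac{\Pi(\xi)}{\Pi(\omega)}.
\]
Since $z^N\Pi(\xi)=\det(1-zU)$, it follows that $\chi_{ij}$ is the coefficient of $z^{N-i}w^{j-N}$ in $Ke^Y$, where
\[
K=\frac{(z^2-1)w}{(z-w)(1-zw)},\qquad Y=\sum_{n\ge1}\frac{w^n-z^n}n\Tr U^n.
\]
All monomials in the Laurent expansion of $K$ have total degree at least $0$. Therefore monomials of $e^Y$ of total degree greater than $j-i$ do not contribute to this coefficient.

Put $z=e^{-\alpha/N}$ and $w=e^{-\beta/N}$, with $\Re\alpha=1$, $\Re\beta=2$ and $|\Im\alpha|,|\Im\beta|\le\pi N$. Let $\Xi=|\alpha|+|\beta|$. By Cauchy's formula,
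\begin{gather*}
\chi[t]=\frac1{(2\pi i)^2}\iint T_N(\alpha,\beta)\,e^Yd\alpha\,d\beta,\\
T_N=\frac K{N^3}\sum_{i,j}t\Big(\frac iN,\frac jN\Big)e^{\alpha(1-i/N)+\beta(j/N-1)}.
\end{gather*}
We have $K\ll N\Xi$, so summation by parts gives $T_N\ll_A\Xi^{-A}$. Also $T_N$ converges pointwise to a continuous function $T$. The $n$th coefficient of $Y$ is $O(n^{-1}e^{-n/N}\min(1,\Xi n/N))$. By Lemma \ref{haar}(iii), $\E_Ne^{4|Y|}\ll\Xi^{O(1)}$. We may thus replace $e^Y$ by $\sum_{r\le R}Y^r/r!$, with an error $O(2^{-R})$ in $L^2$. Fix a large $R$.

Take a locally finite smooth partition of unity $\sum_{m\ge0}\psi_m=1$ on $[0,\infty)$, with supports of length at most $\delta$ and with $0$ only in the support of $\psi_0$. Let $Y_m$ be $Y$ with the factor $\psi_m(n/N)$ inserted. By Lemma \ref{haar}(iii), $Y_0$ is $O_q(\delta\Xi)$ in each $L^q$. So we may replace $Y$ by $\sum_{m\ge1}Y_m$, with an error $O_R(\delta)$. Now expand the powers. By the remark on degrees, a product $Y_{m_1}\cdots Y_{m_r}$ integrates to zero if the left endpoints of the supports sum to more than $\tau_0$. We discard these products. Finitely many remain, and in each the right endpoints sum to at most $\tau_0+R\delta$. This is less than $\tau$ for small $\delta$.

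By \eqref{ZU}, $Y_m=Z_\phi$ for $m\ge1$, where
\[
\hat\phi(x)=\psi_m(|x|)\frac{e^{-\beta|x|}-e^{-\alpha|x|}}{|x|}
\]
is smooth, complex-valued and independent of $N$. The $Y_m$ and their derivatives in $\alpha$ and $\beta$ are bounded in each $L^q$, uniformly in $N,\alpha,\beta$. We may therefore replace $T_N$ by $T$, truncate the integral and replace it by a Riemann sum, with an arbitrarily small error for large $N$. The real part of the result is the required statistic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cert}]
Write $[\varphi]=\frac2\pi\int_0^\infty\varphi(x)dx$. For functions $h(x)$ and $q(u,v;x)$, where $0<u<1<v<2$, define
\begin{align*}
\cJ(h,q)={}&\int_0^1\Big[\Big(h(x)\sin ux+\int_1^2q(u,v;x)\sin vx\,dv\Big)^2\Big]du\\
&+\frac12\int_1^2\!\!\int_0^1\!\!\int_0^1\Big[\big(q(u,v;x)\sin u'x-q(u',v;x)\sin ux\big)^2\Big]du\,du'\,dv.
\end{align*}
This is continuous for the $L^2$ norms of $h$ and $q$.

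\emph{Reduction to $\cJ$.} Suppose first that $h$ is as in the proposition, and that $q=\sum_lt_l(u,v)q_l(x)$ is a finite sum. Here each $t_l$ is as in Lemma \ref{approx}, with $v-u\le\tau_l$ on its support, and $q_l$ is a test function of type less than $2-\tau_l$ vanishing at $0$. Apply Lemma \ref{haar}(i) to $F=h_N+\sum_l(q_l)_N\,\chi[t_l]$, and put $x=N\theta$. The sums over $i,i',j$ are Riemann sums, so $\E_N\sum F(\theta_n)^2\to\cJ(h,q)$.

Replace each $\chi[t_l]$ by a statistic $Q_l$ from Lemma \ref{approx}, of type slightly greater than $\tau_l$. By Lemma \ref{haar}(ii) and Minkowski's inequality, the limit changes by an arbitrarily small amount. Since $\phi_N\psi_N=(\phi\psi)_N+O(N^{-10})$, the new limit is $\lim\E_NW$.

Next suppose only the following: $h$ and $q(u,v;\cdot)$ are real even $L^2$ functions, with Fourier transforms supported in $|t|\le2$ and $|t|\le2+u-v$ respectively; $h(0)=1$ and $q(u,v;0)=0$; and $(u,v)\mapsto q(u,v;\cdot)$ is continuous from the closed square into $L^2$. Then $(h,q)$ is an $L^2$ limit of pairs of the first kind. Indeed, cut $q$ off smoothly within $\epsilon$ of the boundary of the square, and replace $x$ by $(1-\epsilon)x$. Multiply $h$ and $q$ by a test function $\phi$ of type $\epsilon^2/2$ with $\hat\phi\ge0$ and $\phi(0)=1$. Now $h$ is a test function of type less than $2$, and $q(u,v;\cdot)$ is one of type $2+u-v-\epsilon^2/2$. Finally take a fine partition of unity $t_l$, and freeze $(u,v)$ on each piece. It therefore suffices to find one such pair with $\cJ(h,q)<0.0546$.

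\emph{The choice of $h$ and $q$.} Put
\begin{align*}
K_0&=\int_0^1\sin^2ux\,du=\frac12-\frac14\int_0^2\cos tx\,dt,\\
K_1&=\int_0^1u^2\cos^2ux\,du=\frac16+\frac1{16}\int_0^2t^2\cos tx\,dt,\\
K_2&=2\int_0^1u\sin ux\cos ux\,du=\frac14\int_0^2t\sin tx\,dt=\int_1^2\frac{\sin((2-v)x)\sin vx}x\,dv.
\end{align*}
With $G(t)=a_1+a_2(1-t)$ and $h_0(x)=\int_0^2G(t)\cos tx\,dt$, we take
\[
h=h_0+a_3\frac{K_2}x,\qquad q=a_3\Big(u\cos ux-\frac{\sin ux}x\Big)\frac{\sin((2-v)x)}x.
\]
The factor $u\cos ux$ differentiates the right side of \eqref{cramer}; this is the analogue of $L'(\rho)M(\rho)$. The pair satisfies the conditions above provided that $h(0)=2a_1+\frac23a_3=1$.

The expression squared in the first line of $\cJ$ is $h_0\sin ux+a_3K_2\,u\cos ux$. In the second line the terms with $\sin ux/x$ cancel. Thus
\begin{equation}\label{J}
\cJ=[K_0h_0^2]+a_3[h_0K_2^2]+a_3^2[K_1K_2^2]+a_3^2\Big[\Big(K_0K_1-\frac{K_2^2}4\Big)\int_0^1\frac{\sin^2sx}{x^2}ds\Big].
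\end{equation}
Convolving the cosine and sine transforms gives
\begin{gather*}
K_2^2=\int_0^4\frac{32-24t+t^3}{192}\cos tx\,dt,\qquad\int_0^1\frac{\sin^2sx}{x^2}ds=\int_0^2\frac{(2-t)^2}8\cos tx\,dt,\\
K_0K_1-\frac{K_2^2}4=\frac1{12}+\int_0^2\Big(\frac{t^2}{32}-\frac1{24}\Big)\cos tx\,dt-\int_0^4\frac{(4-t)^3}{768}\cos tx\,dt.
\end{gather*}
By Plancherel's theorem, the four brackets in \eqref{J} are, in order,
\begin{gather*}
\frac12\int_0^2G^2-\frac14\Big(\int_0^2G\Big)^2+\frac18\iint_{\substack{s,t\le2\\s+t>2}}G(s)G(t)\,ds\,dt=\frac{a_1^2}4-\frac{a_1a_2}6+\frac{a_2^2}3,\\
\int_0^2G(t)\frac{32-24t+t^3}{192}dt=\frac{5a_1}{48}+\frac{17a_2}{240},\\
\frac1{36}+\frac1{16}\int_0^2t^2\,\frac{32-24t+t^3}{192}dt=\frac1{36},\\
\frac1{24}+\int_0^2\frac{(2-t)^2}8\Big(-\frac18+\frac t{16}+\frac{t^2}{64}+\frac{t^3}{768}\Big)dt=\frac{73}{5760}.
\end{gather*}
Take $a_1=a_3=\frac38$ and $a_2=\frac1{20}$. Then $h(0)=1$, and
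\[
\cJ=\frac9{256}-\frac1{320}+\frac1{1200}+\frac{15}{1024}+\frac{17}{12800}+\frac{233}{40960}=\frac{33503}{614400}<0.05453.\qedhere
\]
\end{proof}

For comparison, the choice $(a_1,a_2,a_3)=(\frac12,0,0)$ gives the value $\frac1{16}$ of \cite{OS}. The choice $(\frac12,\frac18,0)$ gives $\frac{11}{192}=0.05729\ldots$, close to the one-level optimum $0.05726\ldots$.

\begin{remark}\label{barrier}
In Weyl's formula, replace each measure $\sin^2\theta\,d\theta$ by its Gauss--Radau quadrature with $3N$ nodes, one of them at $\theta=0$. This quadrature is exact for polynomials in $\cos\theta$ of degree $6N-2$. The resulting probability measure therefore gives every statistic of type $4$ its Haar expectation. It is determinantal, and $\theta=0$ is an eigenangle with probability $\sum_{n\le N}n^2/\sum_{n\le3N}n^2\to\frac1{27}$. Thus Theorem \ref{nlevel} and the reality of the zeros are compatible with a proportion $\frac1{27}$ of vanishing central values.
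\end{remark}

\section{Proof of main results}

In both families the zeros are symmetric about $\frac12$, and a central zero has even order. Hence $\frac12\sum_\gamma F(\gamma\cL)^2\ge F(\gamma_{\min}\cL)^2$ for every real even function $F$.

\begin{proof}[Proof of Theorem \ref{symp}]
Take $h,q_l,Q_l$ and $W$ from Proposition \ref{cert}, and evaluate them on $L(s,\chi_{8d})$. Then $W$ is a statistic of type less than $4$, and by \eqref{W},
\[
W=\frac12\sum_\gamma F(\gamma\cL)^2\ge0,\qquad F(x)=h(x)+\sum_lq_l(x)Q_l.
\]
The $Q_l$ have bounded mean square, so $|Q_l|\le\log_3D$ with probability $1-o(1)$. Since $h(0)=1$ and $q_l(0)=0$, Lemma \ref{bad} gives $F(\gamma_{\min}\cL)=1+o(1)$ on $\cB$, outside a set of probability $o(1)$. By Proposition \ref{indep}, $\E[W\tP^j]\to\gm_j\lim\E_NW$ for every $\Phi$. Lemma \ref{compare} now gives \eqref{mass} with $c=1-\lim\E_NW>0.9454$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
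Fix a test function $q$ of type $\eta$ with $\hat q\ge0$ and $q(0)=1$. Let $h$ be a test function of type less than $1$ with $\hat h\ge0$ and $h(0)=1$. For $\epsilon>0$ put
\[
W=\frac12\sum_\gamma\big(h(\gamma\cL)-\epsilon\,q(\gamma\cL)LM\big)^2=Z_{h^2}-2\epsilon LM\,Z_{hq}+\epsilon^2(LM)^2Z_{q^2}.
\]
By Lemmas \ref{bad} and \ref{small}, $W\ge1-o(1)$ on $\cB$ outside a set of probability $o(1)$. Proposition \ref{indepH} and Lemma \ref{compare} give \eqref{mass} with
\[
c=1-A_0(h^2)+2\epsilon A_1(hq)-\epsilon^2A_2(q^2).
\]
Let $\hat h$ tend to $\frac12\cdot1_{[-1,1]}$ in $L^2$. Then $A_0(h^2)=\int\hat h^2+\frac14\to\frac34$, and $A_1(hq)\ge\int\hat h\hat q-\frac14\to\frac14$. The number $A_2(q^2)$ does not depend on $h$. Thus \eqref{mass} holds with $c=\frac14+\frac\epsilon2-\epsilon^2A_2(q^2)$, which exceeds $\frac14$ for small $\epsilon$.
\end{proof}

\end{document}
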